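\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\overline\Omega}

\title[The boundary response problem]{An elementary proof of uniqueness in the fractional Calder\'on problem with boundary response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh proved that the potential $q$ in $((-\Delta)^a+q)u=0$ is determined by the map sending exterior data to the boundary values of $u/\operatorname{dist}(\cdot,\partial\Omega)^a$ on an open part of $\partial\Omega$. We give a short, self-contained proof. It uses no boundary blow-up solutions, no boundary Green formula, no boundary regularity theory and no Carleman estimates. The same proof shows that one boundary point suffices, and it applies to continuous potentials and rough domains.
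\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $0<a<1$ and $L=(-\Delta)^a$. Let $\Omega\subset\R^n$ be a bounded open set, put $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$, and let $W\subset\R^n\setminus\cO$ be nonempty and open. For $f\in C_c^\infty(W)$, let $u_q^f\in H^a(\R^n)$ solve
\begin{equation}\label{eq:ext}
(L+q)u=0\ \text{ in }\Omega,\qquad u=f\ \text{ outside }\Omega .
\end{equation}
As in \cite{Gh,GSU}, the standing assumption on the potentials is that
\begin{equation}\label{eq:eig}
\text{problem \eqref{eq:ext} with $f=0$ has only the zero solution.}
\end{equation}
This is necessary for the solutions $u_q^f$ to exist for all $f$; see Remark~\ref{rem:eig}.

\begin{theorem}[Ghosh {\cite[Theorem 1.1]{Gh}}]\label{thm:ghosh}
Let $\Omega$ be smooth, let $\Sigma\subset\partial\Omega$ be nonempty and open, and let $q_1,q_2\in C_c^\infty(\Omega)$. If the boundary values of $u^f_{q_1}/d^a$ and $u^f_{q_2}/d^a$ agree on $\Sigma$ for every $f\in C_c^\infty(W)$, then $q_1=q_2$.
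\end{theorem}

\subsection*{Previous work}
Ghosh, Salo and Uhlmann \cite{GSU} proved uniqueness when $Lu_q^f$ is measured on an open subset of the exterior. Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU} showed that one nonzero $f$ is then enough. Recently Harrach and Lin \cite{HL} showed that, if $f$ varies, it is enough to measure $Lu_q^f$ at one exterior point. Their argument uses the positive distance from that point to $\cO$, and it does not treat boundary measurements.

The only proof of Theorem~\ref{thm:ghosh} that we know is the original one. It pairs $u_q^f$ with a ``large'' solution, which blows up like $d^{a-1}$ on a part of $\Sigma$. It rests on four results:
\begin{enumerate}
\item[(i)] regularity of $u/d^a$ up to the boundary, from the theory of transmission spaces \cite{Gr15};
\item[(ii)] solvability and regularity for the boundary value problem in which $u/d^{a-1}$ is prescribed \cite{Ab,Gr14};
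\item[(iii)] a Green formula with boundary term $\int_{\partial\Omega}(u/d^{a-1})(v/d^a)$, for which see \cite{Ab,Gr18};
\item[(iv)] antilocality: if $u=Lu=0$ on a nonempty open set, then $u\equiv0$. This is quoted from \cite{GSU}, where it is proved using the Caffarelli--Silvestre extension and Carleman estimates.
\end{enumerate}

\subsection*{What is new}
Our proof does without (i), (ii) and (iii). In place of (iv) it uses a density lemma that is proved below from Weierstrass' theorem. Apart from textbook analysis, we quote only two classical formulas: the fundamental solution of $L$, and the solution of $Lu=1$ in a ball.

The main idea is to measure solutions against the \emph{torsion function} $\tau$, defined by
\[
L\tau=1\ \text{ in }\Omega,\qquad \tau=0\ \text{ outside }\Omega,
\]
instead of against $d^a$. The comparison principle bounds solutions by multiples of $\tau$, whatever the boundary looks like. Hence the sources whose solutions are $o(\tau)$ at the measurement point form a \emph{closed} subspace of $C(\cO)$. If two different potentials had the same data, this subspace would be dense, and $\tau$ itself would be $o(\tau)$. No boundary trace or adjoint solution has to be constructed.

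This argument proves the following stronger theorem, which to our knowledge is new. The point values in it make sense by Lemma~\ref{lem:direct}.

\begin{theorem}\label{thm:main}
Let $\Omega$ be any bounded open set, and let $q_1,q_2\in C_c(\Omega)$ satisfy \eqref{eq:eig}. Let $(x_k)$ be a sequence in $\Omega$ with $d(x_k)\to0$. If
\begin{equation}\label{eq:hyp}
\frac{u_{q_1}^f(x_k)-u_{q_2}^f(x_k)}{\tau(x_k)}\longrightarrow0
\qquad\text{for every }f\in C_c^\infty(W),
\end{equation}
then $q_1=q_2$.
\end{theorem}

In particular, Theorem~\ref{thm:ghosh} remains true when $\Sigma$ is a single point.

The two lemmas below are known in substance. We prove them so that the whole argument is visible. Lemma~\ref{lem:dense} is the dual form of antilocality for compactly supported measures, which goes back to M.~Riesz \cite{Ri}; for related proofs by differentiating the kernel, see \cite{IM,AS}. We apply it twice, once in $W$ and once where $q_1\ne q_2$, and this pattern comes from \cite{GRSU,Gh}. The smoothing of the fundamental solution in Lemma~\ref{lem:direct} follows Silvestre \cite{Si}.

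\subsection*{Conventions}
Functions are real-valued (see Remark~\ref{rem:more} for the complex case). If $\varphi$ is smooth and bounded together with all its derivatives, then so is
\begin{equation}\label{eq:L}
L\varphi(x)=\frac c2\int_{\R^n}\frac{2\varphi(x)-\varphi(x+y)-\varphi(x-y)}{|y|^{n+2a}}\,dy .
\end{equation}
Here $c=c(n,a)>0$ is chosen so that $L$ has symbol $|\xi|^{2a}$. The associated form on $H^a(\R^n)$ is
\[
\E(w,v)=\frac c2\iint\frac{(w(x)-w(y))(v(x)-v(y))}{|x-y|^{n+2a}}\,dx\,dy .
\]
For a bounded open set $O$, let $H(O)=\{v\in H^a(\R^n):v=0\text{ a.e.\ outside }O\}$. The statement ``$Lw=g$ in $O$'' means that $\E(w,v)=\int_Ogv$ for all $v\in H(O)$. For smooth $O$ this is the usual notion of solution, since $C_c^\infty(O)$ is then dense in $H(O)$.

Keeping only $x\in O$, $y\notin O$ in the double integral shows that $\E(v,v)\ge c_O\|v\|_{L^2}^2$ on $H(O)$, with $c_O>0$. By the Lax--Milgram theorem, each $g\in L^2(\Omega)$ therefore determines a unique $Gg\in H(\Omega)$ with $L(Gg)=g$ in $\Omega$. Thus $\tau=G1$.

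The two formulas that we quote are the following.
\begin{enumerate}
\item[(F1)] A positive multiple $\Phi$ of $|x|^{2a-n}$ satisfies $L\Phi=\delta_0$, that is, $\int\Phi\,L\varphi=\varphi(0)$ for all $\varphi\in C_c^\infty(\R^n)$. See \cite{Ri,Si}.
\item[(F2)] There is $\kappa=\kappa(n,a)>0$ such that, for each ball $B=B(y,r)$, the function $\tau_B(x)=\kappa(r^2-|x-y|^2)_+^a$ lies in $H(B)$ and solves $L\tau_B=1$ in $B$. See \cite{Ge} or \cite[(1.3)--(1.4)]{RS}.
\end{enumerate}

\section{Two lemmas}

Write $X=C(\cO)$, with the supremum norm. Continuous functions on $\R^n$ are regarded as elements of $X$ by restriction.

\begin{lemma}[Density]\label{lem:dense}
Let $V\subset\R^n$ be nonempty and open. If a closed subspace of $X$ contains $\varphi$ and $L\varphi$ for every $\varphi\in C_c^\infty(V)$, then it equals $X$.
\end{lemma}

\begin{proof}
By the Hahn--Banach and Riesz representation theorems, it suffices to show that a finite signed measure $\mu$ on $\cO$ which annihilates all these functions is zero.

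Since $\mu$ annihilates $C_c^\infty(V)$, its support is disjoint from $V$. So the functions
\[
F_s(x)=\int|x-y|^{-s}\,d\mu(y)
\]
are smooth in $V$. By \eqref{eq:L} and Fubini's theorem, $0=\int L\varphi\,d\mu=-c\int\varphi F_{n+2a}$ for $\varphi\in C_c^\infty(V)$. Thus $F_{n+2a}=0$ in $V$. Since $\Delta F_s=s(s+2-n)F_{s+2}$, we get $F_{n+2a+2m}=0$ in $V$ for all integers $m\ge0$.

Fix $x\in V$. For $y\in\operatorname{supp}\mu$, the number $t=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. We have shown that $\int t^{n/2+a}p(t)\,d\mu(y)=0$ for every polynomial $p$. Approximating $t^{-n/2-a}e^{-1/t}$ uniformly by polynomials on that interval gives
\[
\int e^{-|x-y|^2}\,d\mu(y)=0\qquad(x\in V).
\]
The left side is real analytic in $x$, so it vanishes on $\R^n$. Taking Fourier transforms gives $\mu=0$.
\end{proof}

\begin{lemma}[The direct problem]\label{lem:direct}
\leavevmode
\begin{enumerate}
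\item[(a)] $|Gg|\le\|g\|_\infty\tau$ for $g\in L^\infty(\Omega)$. The function $\tau$ is bounded, and $\tau\ge\tau_B$ for every ball $B\subset\Omega$.
\item[(b)] The functions $Gg$ with $\|g\|_\infty\le1$ are equicontinuous on compact subsets of $\Omega$. In particular, \textup{(a)} holds at every point of $\Omega$, and $\tau>0$ there.
\item[(c)] Let $q\in C_c(\Omega)$ satisfy \eqref{eq:eig}. For each $h\in X$, the equation $(L+q)w=h$ in $\Omega$ has a unique solution $w=R_qh\in H(\Omega)$. It is continuous in $\Omega$, and
\begin{equation}\label{eq:bound}
|R_qh|\le C\|h\|_\infty\,\tau\quad\text{in }\Omega,
\end{equation}
with $C$ independent of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $w\in H^a(\R^n)$ satisfies $Lw\le0$ in a bounded open set $O$ and $w\le0$ outside $O$. Then $w_+\in H(O)$ and $\E(w_+,w_+)\le\E(w,w_+)\le0$, so $w\le0$. Apply this comparison principle to $\pm Gg-\|g\|_\infty\tau$ in $\Omega$. This gives the first inequality, and in particular $\tau\ge0$. Then apply it to $\tau-\tau_B$ in $\Omega$ for a ball $B\supset\Omega$, and to $\tau_B-\tau$ in $B$ for a ball $B\subset\Omega$.

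(b) Let $\varepsilon>0$, and take $\chi\in C_c^\infty(B(0,\varepsilon))$ equal to $1$ near $0$. Put $\Psi=\chi\Phi\in L^1(\R^n)$. By (F1), $L\Psi=\delta_0-\rho$, where $\rho=L((1-\chi)\Phi)$ is smooth with bounded derivatives.

Let $w=Gg$. Since $\Psi$ and $w$ have compact support, $(L\Psi)*w=\Psi*Lw$ as distributions: both sides have Fourier transform $|\xi|^{2a}\widehat\Psi\,\widehat w$. As $Lw=g$ in $\Omega$, this gives
\[
w=\Psi*g+\rho*w\qquad\text{in }\{d>\varepsilon\},
\]
where $g$ is extended by zero. The right side is continuous. If $\|g\|_\infty\le1$, then for $x,x'\in\{d>\varepsilon\}$ we obtain
\[
|w(x)-w(x')|\le\|\Psi(\cdot+x-x')-\Psi\|_{L^1}+\|\nabla\rho\|_\infty\|\tau\|_{L^1}|x-x'|.
\]
This bound is independent of $g$ and tends to $0$ with $|x-x'|$.

(c) By (a), (b) and the Arzel\`a--Ascoli theorem, $g\mapsto qGg$ is a compact operator on $X$. If $g+qGg=0$, then $(L+q)Gg=0$ in $\Omega$, so $Gg=0$ by \eqref{eq:eig}, and hence $g=0$. By the Fredholm alternative, $I+qG$ has a bounded inverse on $X$. Now $R_qh=G(I+qG)^{-1}h$ solves the equation. It is unique by \eqref{eq:eig}, it is continuous by (b), and it satisfies \eqref{eq:bound} by (a).
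\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R_j=R_{q_j}$. Call a function $w\in C(\Omega)$ \emph{negligible} if $w(x_k)/\tau(x_k)\to0$. By \eqref{eq:bound}, the linear maps $h\mapsto\big(R_jh(x_k)/\tau(x_k)\big)_k$ are bounded from $X$ to $\ell^\infty$. The null sequences are closed in $\ell^\infty$, so
\[
Y=\{h\in X:R_1h-R_2h\text{ is negligible}\},\qquad
Z=\{h\in X:R_1h\text{ is negligible}\}
\]
are closed subspaces of $X$. Moreover $Z\ne X$, because $1+q_1\tau\in X$ and $R_1(1+q_1\tau)=\tau$ is not negligible.

\smallskip
\emph{Step 1: $Y=X$.} Let $f\in C_c^\infty(W)$. The solution of \eqref{eq:ext} is $u_{q_j}^f=f-R_j(Lf)$, so hypothesis \eqref{eq:hyp} says that $Lf\in Y$. Also $f\in Y$, since $f=0$ on $\cO$. Lemma~\ref{lem:dense} with $V=W$ gives $Y=X$.

\smallskip
\emph{Step 2: if $q_1\ne q_2$, then $Z=X$.} Let $\varphi\in C_c^\infty(\Omega)$. For $j=1,2$ we have $R_j\big((L+q_j)\varphi\big)=\varphi$, which is negligible because $d(x_k)\to0$. Therefore
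\[
(L+q_1)\varphi\in Z\qquad\text{and, by Step 1,}\qquad(L+q_2)\varphi\in Z.
\]
Subtracting gives $(q_1-q_2)\varphi\in Z$. Since $Z$ is closed, this holds for all $\varphi\in C_c(\Omega)$. Hence $Z$ contains $C_c(U)$, where $U$ is the nonempty open set $\{x\in\Omega:q_1(x)\ne q_2(x)\}$.

So for each $\varphi\in C_c^\infty(U)$, the space $Z$ contains both $\varphi$ and $L\varphi=(L+q_1)\varphi-q_1\varphi$. Lemma~\ref{lem:dense} with $V=U$ gives $Z=X$.

\smallskip
Since $Z\ne X$, we conclude that $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghosh}]
Fix one point $z\in\Sigma$. Since $\Omega$ is smooth, there is a ball $B=B(y,r)\subset\Omega$ with $z\in\partial B$. Let $x_k\in B$ tend to $z$ along the radius from $y$ to $z$. Then $d(x_k)=r-|x_k-y|$, and Lemma~\ref{lem:direct} gives
\[
\tau(x_k)\ge\tau_B(x_k)\ge\kappa r^a\,d(x_k)^a .
\]
Equality of the boundary values at $z$ gives $(u_{q_1}^f-u_{q_2}^f)(x_k)/d(x_k)^a\to0$ for every $f\in C_c^\infty(W)$. Hence \eqref{eq:hyp} holds, and Theorem~\ref{thm:main} gives $q_1=q_2$.
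\end{proof}

\section{Remarks on the hypotheses}

\begin{remark}\label{rem:eig}
Condition \eqref{eq:eig} holds whenever \eqref{eq:ext} has a solution $u^f$ for every $f\in C_c^\infty(W)$, so it does not restrict Theorem~\ref{thm:ghosh}. Indeed, let $v\in H(\Omega)$ solve $(L+q)v=0$ in $\Omega$. Test this equation with $u^f-f$, and test $(L+q)(u^f-f)=-Lf$ with $v$. By the symmetry of $\E$ we get $\int_\Omega v\,Lf=0$. Lemma~\ref{lem:dense} with $V=W$ now gives $\int_\Omega vh=0$ for all $h\in X$, so $v=0$.
\end{remark}

\begin{remark}\label{rem:more}
The proofs apply to complex potentials after extending $G$ complex linearly and $\E$ bilinearly. One applies parts (a) and (b) of Lemma~\ref{lem:direct} to real and imaginary parts.

Compact support of $q$ was used only to see that $qG$ maps $X$ compactly into itself, which includes the fact that $q\tau\in X$. Suppose that $\tau(x)\to0$ as $d(x)\to0$, as is the case for smooth $\Omega$ by \cite[Proposition 1.1]{RS}. Then parts (a) and (b) of Lemma~\ref{lem:direct} show that $G$ itself is compact on $X$. In that case Theorem~\ref{thm:main} holds, with the same proof, for all $q_1,q_2\in C(\cO)$ satisfying \eqref{eq:eig}.
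\end{remark}

\end{document}
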